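# Triple sums of Kloosterman sums without the Kuznetsov formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bounds of Blomer, Risager and Shparlinski for triple sums and second moments of sums of Kloosterman sums. Parseval's identity for a single Poincaré series replaces the Kuznetsov formula, the analysis of Bessel transforms and the spectral large sieve. We also recover their upper bounds for the discrepancy of modular inverses, and sharpen those for small boxes and convex sets.

## 1. Introduction

### 1.1. Motivation and set-up

For $X\ge1$, the modular inverses with modulus at most $X$ form the set
$$
\mathcal S(X)=\left\{\left(\frac ac,\frac bc\right):\ ab\equiv1\bmod c,\ \ 1\le a,b\le c\le X\right\}\subseteq(\mathbb R/\mathbb Z)^2,
$$
of cardinality $N(X)=\sum_{c\le X}\varphi(c)\asymp X^2$. With $e(z)=\exp(2\pi iz)$, its Weyl sums are the sums of Kloosterman sums
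$$
A(m,n;X)=\sum_{c\le X}S(m,n;c),\qquad S(m,n;c)=\sum_{\substack{a,b\bmod c\\ ab\equiv1\bmod c}}e\left(\frac{ma+nb}{c}\right).
$$
Blomer, Risager and Shparlinski [BRS] estimated these sums on average over $m$ and $n$, and deduced bounds for the discrepancy of $\mathcal S(X)$. We show that the only spectral information needed for their estimates is the location of the spectrum of the Laplacian on the modular surface.

### 1.2. Triple sums of Kloosterman sums

For fixed $m,n\ge1$, Kuznetsov [Ku] proved that $|A(m,n;X)|\le X^{7/6+o(1)}$. Bounds uniform in $m$ and $n$ are due to Sarnak and Tsimerman [ST] and to Kıral [Ki], and a mean square over $m$ and $n$ was considered by Vinogradov [Vi]. The averages studied in [BRS] are
$$
\mathcal K(M,N;X)=\sum_{M\le|m|<2M}\ \sum_{N\le|n|<2N}|A(m,n;X)|,\qquad
\mathcal K^{(2)}(N;X)=\sum_{N\le|n|<2N}|A(n,1;X)|^2 .
$$
The following two statements are [BRS, Theorems 1.1 and 1.3].

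**Theorem 1.1.** *For all real $M,N,X\ge1$ and $\varepsilon>0$,*
$$
\mathcal K(M,N;X)\ll_\varepsilon\left(MNX+(MN)^{2/3}X^{7/6}\right)(MNX)^\varepsilon .
$$

**Theorem 1.2.** *For all real $N,X\ge1$ and $\varepsilon>0$,*
$$
\mathcal K^{(2)}(N;X)\ll_\varepsilon\left(NX^2+N^{1/3}X^{7/3}\right)(NX)^\varepsilon .
$$

The proof in [BRS] applies the Kuznetsov formula for each sign of $n$ and bounds the Bessel transforms uniformly in three parameters. It then cuts the holomorphic, Maass and Eisenstein spectra into windows, and uses a short-interval form [Ju] of the spectral large sieve [DI].

The proof below needs none of these steps. It rests on the three classical facts in Section 2.2, all of which also underlie [BRS]. Up to a remainder, the Dirichlet series $\sum_cS(n,1;c)c^{-2s}$ all appear in the Fourier coefficients of one Poincaré series, which has bounded $L^2$-norm. Parseval's identity therefore bounds them all at once.

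**Remark 1.3.** The closest earlier argument is the proof of Kuznetsov's bound by Goldfeld and Sarnak [GS], which builds on Selberg [Se]. From these works we take the Poincaré series, the resolvent bound (Lemma 3.3) and the approximation of $e(\gamma z)$ by $e(a/c)$. Goldfeld and Sarnak treat one fixed frequency, by pairing with a second Poincaré series.

Parseval's identity on horocycles is the classical way to bound coefficients of cusp forms in mean square; compare [Iw, Theorem 3.2]. Our contribution is to combine the two methods with no loss of a power of $N$ or $|s|$, by means of Lemmas 3.2 and 3.4. The use of Selberg's identity and the length of the smoothing in Section 3.1 follow [BRS]. Grimmelt and Merikoski [GM] avoid the Kuznetsov formula and the spectral large sieve in a different way, for smooth matrix counting problems.

### 1.3. Discrepancy

For a measurable set $\Omega$ contained in a translate of $[0,1)^2$, identified with its image in the torus, put
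$$
D(\Omega)=\left|\frac{\#(\Omega\cap\mathcal S(X))}{N(X)}-\mu(\Omega)\right|,
$$
where $\mu$ denotes area.

**Theorem 1.4.** *For every such box $B$ with sides parallel to the axes,*
$$
D(B)\ll_\varepsilon\left(X^{-1}+\mu(B)^{1/3}X^{-5/6}\right)X^\varepsilon .
$$

This contains the box discrepancy bound $X^{-5/6+o(1)}$ of [BRS, Theorem 1.6]. It also improves the bound $\mu(B)^{2/3}X^{-1/3+o(1)}$, given for $\mu(B)>1/X$ in [BRS, Theorem 1.7].

**Theorem 1.5.** *For every such convex set $\Omega$ of diameter at most $R\le2$,*
$$
D(\Omega)\ll_\varepsilon\left(X^{-1}+R^{2/3}X^{-2/3}\right)X^\varepsilon .
$$

For discs this is [BRS, Theorem 1.8]. For the isotropic discrepancy it gives $X^{-2/3+o(1)}$, in place of $X^{-11/24+o(1)}$ in [BRS, Theorem 1.9]. These gains come from a more direct use of Theorem 1.2 and do not depend on how that theorem is proved.

## 2. Preliminaries

### 2.1. Notation and conventions

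We fix $0<\varepsilon\le1/4$, on which implied constants may depend. As in [BRS], $U\preccurlyeq V$ means that $U\ll_\varepsilon V(MNX)^\varepsilon$ for every $\varepsilon>0$, where absent variables are omitted. The divisor function is $\tau$, and $\widehat f(\xi)=\int f(u)e(-\xi\cdot u)\,du$.

We write $z=x+iy$ for a point of the upper half-plane $\mathbb H$, and $s=\sigma+it$. *The strip* always means the region
$$
\tfrac12+\varepsilon\le\sigma\le1 .
$$

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, and let $\Gamma_\infty$ be the stabiliser of $\infty$. Sums $\sum_\gamma$ run over $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma$. In $\sum'_\gamma$ the trivial coset is omitted, so that the terms correspond to coprime pairs $(c,d)$ with $c\ge1$. We put
$$
h_\gamma=\operatorname{Im}\gamma z=\frac y{|cz+d|^2}.
$$
Finally, $\|\cdot\|$ is the norm of $L^2=L^2(\Gamma\backslash\mathbb H,\,y^{-2}dx\,dy)$, and $L^2_0$ is the orthogonal complement of the constants.

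### 2.2. Three classical facts

The first is Weil's bound [IK, Corollary 11.12],
$$
|S(n,1;c)|\le\tau(c)c^{1/2}.\tag{2.1}
$$
The second is Selberg's identity, of which an elementary proof is given in [Ma]:
$$
S(m,n;c)=\sum_{d\mid(m,n,c)}d\,S(mn/d^2,1;c/d).\tag{2.2}
$$
The third concerns the Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. It is self-adjoint on the space of $g\in L^2$ with $\Delta g\in L^2$ in the sense of distributions. The modular group has no exceptional eigenvalues, so that
$$
\operatorname{spec}\big(\Delta|_{L_0^2}\big)\subseteq[\tfrac14,\infty);\tag{2.3}
$$
see [Iw, Chapters 4, 7 and 11].

### 2.3. An unfolding inequality

The next lemma is the usual convergence estimate for Eisenstein series.

**Lemma 2.1.** *Uniformly for $\kappa\ge1+\varepsilon$, $z\in\mathbb H$ and $g\in L^2$, we have*
$$
\sum_\gamma\min\{1,h_\gamma\}^\kappa\ll1\tag{2.4}
$$
*and*
$$
\int_0^\infty\!\!\int_0^1|g(z)|^2\min\{1,y\}^\kappa\,\frac{dx\,dy}{y^2}\ll\|g\|^2.\tag{2.5}
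$$

*Proof.* The sum in (2.4) is $\Gamma$-invariant and decreases with $\kappa$, so we may take $y\ge1/2$ and $\kappa=1+\varepsilon$. For $c\ge1$, comparison with an integral gives
$$
\sum_{d\in\mathbb Z}|cz+d|^{-2\kappa}\ll(cy)^{-2\kappa}+(cy)^{1-2\kappa}\ll(cy)^{1-2\kappa}.
$$
Hence the sum is $\ll1+y^{1-\kappa}\sum_cc^{1-2\kappa}\ll1$. To obtain (2.5), integrate (2.4) against $|g|^2$ over $\Gamma\backslash\mathbb H$ and unfold. ∎

## 3. Bounding the sums of Kloosterman sums

### 3.1. Preliminary reduction

For $n\ne0$ let
$$
Z_n(s)=\sum_{c\ge1}\frac{S(n,1;c)}{c^{2s}}.
$$
By (2.1), this series converges absolutely for $\sigma>3/4$.

**Proposition 3.1.** *Each $Z_n$ extends holomorphically to $\sigma>1/2$. For $N\ge1$ and $s$ in the strip,*
$$
\sum_{N\le|n|<2N}|Z_n(s)|^2\ll(N+|s|)\,|s|^{2\sigma-1}.
$$

The proof is completed in Section 3.4. We first show that the proposition implies Theorems 1.2 and 1.1.

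*Proof of Theorem 1.2.* For $T\ge1$ consider the continuous weight
$$
w(u)=T\int_0^{1/T}\mathbf 1_{u\le\exp(v)}\,dv .
$$
It takes values in $[0,1]$, equals $1$ for $u\le1$, and vanishes for $u\ge\exp(1/T)$. In the strip its Mellin transform satisfies
$$
\widetilde w(s)=\frac{T(\exp(s/T)-1)}{s^2}\ll\min\left\{\frac1{|s|},\frac T{|s|^2}\right\}.
$$
Mellin inversion gives
$$
A_w(n):=\sum_{c\ge1}S(n,1;c)\,w(c^2/X^2)=\frac1{2\pi i}\int_{\sigma=1}Z_n(s)X^{2s}\widetilde w(s)\,ds .
$$
By Proposition 3.1 we have $Z_n(s)\ll_n|s|$ in the strip, so the contour may be moved to $\sigma=1/2+\varepsilon$. Minkowski's inequality and the proposition then yield
$$
\begin{aligned}
\Big(\sum_{N\le|n|<2N}|A_w(n)|^2\Big)^{1/2}
&\ll X^{1+2\varepsilon}\int_{\mathbb R}(N+|s|)^{1/2}|s|^\varepsilon\min\left\{\frac1{|s|},\frac T{|s|^2}\right\}dt\\
&\ll X^{1+2\varepsilon}(N+T)^{1/2}T^\varepsilon .
\end{aligned}
$$
The difference $A_w(n)-A(n,1;X)$ involves only moduli $X<c\le X+X/T$. By (2.1) it is $\ll(1+X/T)X^{1/2+\varepsilon}$. Therefore
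$$
\mathcal K^{(2)}(N;X)\ll\left(NX^2+TX^2+NX^3T^{-2}\right)(TX)^{4\varepsilon},
$$
and we take $T=(NX)^{1/3}$. ∎

*Proof of Theorem 1.1.* For $mn\ne0$, the identity (2.2) and the Cauchy–Schwarz inequality give
$$
|A(m,n;X)|^2\le\tau(|m|)\sum_{d\mid(m,n)}d^2\,|A(mn/d^2,1;X/d)|^2 .
$$
For given $d$, an integer $r\neq0$ equals $mn/d^2$ for at most $2\tau(|r|)$ pairs $(m,n)$ of multiples of $d$. We use the divisor bound, and apply Theorem 1.2 on dyadic ranges of $r$, to obtain
$$
\sum_{\substack{0<|m|\le M\\0<|n|\le N}}|A(m,n;X)|^2\preccurlyeq\sum_{d\le\min\{M,N,X\}}d^2\left(\frac{MNX^2}{d^4}+\frac{(MN)^{1/3}X^{7/3}}{d^3}\right).
$$
For later use we include the axes. The bound $|S(0,n;c)|\le(n,c)$ for Ramanujan sums gives $|A(0,n;X)|=|A(n,0;X)|\le\tau(|n|)X$. Hence, for all $M,N,X\ge1$,
$$
\sum_{\substack{|m|\le M,\ |n|\le N\\(m,n)\ne(0,0)}}|A(m,n;X)|^2\preccurlyeq MNX^2+(MN)^{1/3}X^{7/3}.\tag{3.1}
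$$
Theorem 1.1 follows from (3.1), with $2M$ and $2N$, by the Cauchy–Schwarz inequality. ∎

### 3.2. Analysis

The only integral transform in the proof of Proposition 3.1 is the Fourier transform of
$$
\phi_s(u)=(1+u^2)^{-s},\qquad\sigma>1/2 .
$$
We do not need to evaluate it, only to locate its $L^2$-mass.

**Lemma 3.2.** *Let $\delta=\varepsilon^2/16$. For $s$ in the strip,*
$$
\int_\delta^{|s|}|\widehat\phi_s(\xi)|^2\,d\xi\ge\frac12 .
$$

*Proof.* We have $|\phi_s'|\le|s||\phi_s|$, so Plancherel's theorem gives
$$
\int_{|\xi|>|s|}|\widehat\phi_s|^2\le\frac1{4\pi^2|s|^2}\int_{\mathbb R}|\phi_s'|^2\le\frac1{4\pi^2}\int_{\mathbb R}|\phi_s|^2 .
$$
Since $\int|\widehat\phi_s|^2=\int|\phi_s|^2\ge\int(1+u^2)^{-2}du=\pi/2$, the range $|\xi|\le|s|$ carries mass at least $3/2$. Moreover $|\widehat\phi_s|\le\int|\phi_s|\le2/\varepsilon$, so the range $|\xi|\le\delta$ carries mass at most $8\delta/\varepsilon^2=1/2$. The claim follows because $\widehat\phi_s$ is even. ∎

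### 3.3. The Poincaré series and the resolvent

For $\sigma>1$, Selberg's Poincaré series is
$$
P(z,s)=\sum_\gamma h_\gamma^s\,e(\gamma z).
$$

**Lemma 3.3** (Selberg; Goldfeld and Sarnak). *The map $s\mapsto P(\cdot,s)$ extends to a holomorphic $L^2_0$-valued function on $\sigma>1/2$. In the strip, $\|P(\cdot,s)\|\ll1$.*

*Proof.* Let $\sigma$ lie in a compact subset of $(1,\infty)$. Then $h^\sigma\exp(-2\pi h)\ll\min\{1,h\}^\sigma$, so (2.4) shows that $P(z,s)$ is bounded uniformly in $z$ and $t$. Thus $P(\cdot,s)$ is a holomorphic $L^2$-valued function for $\sigma>1$. It lies in $L_0^2$ by unfolding, since $\int_0^1e(x)\,dx=0$.

Differentiation gives $(\Delta-s(1-s))\,y^se(z)=4\pi s\,y^{s+1}e(z)$. Summing over $\gamma$, we obtain
$$
(\Delta-s(1-s))P(\cdot,s)=4\pi s\,P(\cdot,s+1),\qquad\sigma>1 .
$$
For real $r$ and $\sigma>1/2$ we have
$$
\left|\tfrac14+r^2-s(1-s)\right|=\left|s-\tfrac12+ir\right|\left|s-\tfrac12-ir\right|\ge\left(\sigma-\tfrac12\right)\left|s-\tfrac12\right|.
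$$
By (2.3), the resolvent $(\Delta-s(1-s))^{-1}$ on $L_0^2$ is therefore holomorphic for $\sigma>1/2$, and has norm $O(1/|s|)$ in the strip. The formula
$$
P(\cdot,s)=4\pi s\,(\Delta-s(1-s))^{-1}P(\cdot,s+1)
$$
gives both the continuation and the bound. ∎

We now replace $e(\gamma z)$ by $e(a/c)$ and discard the trivial coset. The remainder is
$$
V(z,s)=y^se(z)+{\sum_\gamma}'h_\gamma^s\big(e(\gamma z)-e(a/c)\big).
$$

**Lemma 3.4.** *The series $V(z,s)$ converges locally uniformly for $z\in\mathbb H$ and $\sigma>1/2$. For $s$ in the strip and all $y>0$,*
$$
\int_0^1|V(x+iy,s)|^2\,dx\ll y^{1-2\sigma}.
$$

*Proof.* Put
$$
r_\gamma=\left|\gamma z-\frac ac\right|=\frac1{c\,|cz+d|}.
$$
The function $e(\cdot)$ and its derivative are bounded on the closed upper half-plane, so $e(\gamma z)-e(a/c)\ll\min\{1,r_\gamma\}$. On compact sets the terms of the series are thus $O((c^2+d^2)^{-\sigma-1/2})$, which proves convergence.

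Since $a/c$ is real, we have $h_\gamma\le r_\gamma$. For $s$ in the strip it follows that
$$
h_\gamma^\sigma\min\{1,r_\gamma\}\le\min\{1,h_\gamma\}^\sigma\,r_\gamma^\sigma .
$$
Indeed, if $h_\gamma\le1$ we use $\min\{1,r_\gamma\}\le r_\gamma^\sigma$, and otherwise we use $h_\gamma^\sigma\le r_\gamma^\sigma$. The Cauchy–Schwarz inequality and (2.4), with $\kappa=2\sigma$, now give
$$
|V(z,s)|^2\ll y^{2\sigma}\exp(-4\pi y)+{\sum_\gamma}'r_\gamma^{2\sigma}.
$$
The first term is $O(y^{1-2\sigma})$. In the second we sort $d$ into residue classes modulo $c$, and find
$$
\int_0^1{\sum_\gamma}'r_\gamma^{2\sigma}\,dx=\sum_{c\ge1}\frac{\varphi(c)}{c^{4\sigma}}\int_{\mathbb R}\frac{dx}{(x^2+y^2)^\sigma}\ll y^{1-2\sigma}.\qquad\blacksquare
$$

### 3.4. Proof of Proposition 3.1

For $\sigma>1$ we have
$$
P(z,s)-V(z,s)={\sum_\gamma}'\frac{e(a/c)}{c^{2s}}\,\frac{y^s}{|z+d/c|^{2s}},\qquad ad\equiv1\bmod c .
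$$
Sorting $d$ into residue classes modulo $c$ and substituting $x+d/c=yu$, we obtain, for $n$ of either sign,
$$
y^{s-1}\int_0^1(P-V)(x+iy,s)\,e(-nx)\,dx=Z_n(s)\,\widehat\phi_s(ny).\tag{3.2}
$$

To continue this identity, integrate it against a continuous function $g(y)$ with compact support in $(0,\infty)$. The result has the form
$$
F_g(s)=Z_n(s)G_g(s),\qquad G_g(s)=\int_0^\infty g(y)\widehat\phi_s(ny)\,dy .
$$
Here $G_g$ is holomorphic for $\sigma>1/2$, and so is $F_g$, by Lemmas 3.3 and 3.4 and by (2.5). Given $s_0$ in this half-plane, we can choose $g$ with $G_g(s_0)\ne0$, because $\widehat\phi_{s_0}$ is continuous, even and not identically zero. Then $F_g/G_g$ is a meromorphic continuation of $Z_n$ which is regular at $s_0$. By uniqueness of continuation, $Z_n$ is holomorphic for $\sigma>1/2$, and $F_g=Z_nG_g$ there for every $g$. Hence, for each $s$ with $\sigma>1/2$, the identity (3.2) holds for almost all $y$.

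Now let $s$ lie in the strip, and put
$$
Y=|s|/N,\qquad I=[\delta/(2N),\,Y].
$$
If $N\le|n|<2N$, the dilate $|n|I$ contains $[\delta,|s|]$. Lemma 3.2 therefore gives
$$
\int_I|\widehat\phi_s(ny)|^2\,dy\ge\frac1{4N}.
$$
We apply Parseval's identity in $x$ to (3.2), keep only these $n$, and integrate over $y\in I$. This yields
$$
\frac1{4N}\sum_{N\le|n|<2N}|Z_n(s)|^2\le2\int_I\int_0^1\left(|P(z,s)|^2+|V(z,s)|^2\right)y^{2\sigma}\,\frac{dx\,dy}{y^2}.
$$
On $I$ we have $y\le(1+Y)\min\{1,y\}$. By (2.5) and Lemma 3.3, the contribution of $P$ is $\ll(1+Y)^{2\sigma}$. By Lemma 3.4, the contribution of $V$ is $\ll\int_Idy/y=\log(2|s|/\delta)$. Since $|s|>1/2$ and $2\sigma-1\ge2\varepsilon$, we conclude that
$$
\sum_{N\le|n|<2N}|Z_n(s)|^2\ll N\left(1+\frac{|s|}N\right)^{2\sigma}+N\log\frac{2|s|}\delta\ll(N+|s|)\,|s|^{2\sigma-1}.
$$
This proves Proposition 3.1, and with it Theorems 1.1 and 1.2. ∎

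## 4. Bounding the discrepancy

### 4.1. Smoothing

We use the standard smoothing from lattice point counting. Let $\mathrm B$ be the closed unit disc, and let $0<\eta\le1$. Suppose that $\Omega^\pm\subseteq\mathbb R^2$ are bounded measurable sets with
$$
\Omega^-+\eta\mathrm B\subseteq\Omega,\qquad\Omega+\eta\mathrm B\subseteq\Omega^+ .
$$
Fix a smooth function $\psi\ge0$ of integral $1$ supported in $\mathrm B$, and put $\psi_\eta(u)=\eta^{-2}\psi(u/\eta)$. Then
$$
\mathbf 1_{\Omega^-}*\psi_\eta\le\mathbf 1_\Omega\le\mathbf 1_{\Omega^+}*\psi_\eta .
$$
We periodise these inequalities, apply Poisson summation to the outer terms, and sum over $\mathcal S(X)$. Write $k=(m,n)$ and $|k|=\max\{|m|,|n|\}$. Since $\widehat\psi(\eta k)\ll(1+\eta|k|)^{-1}$, we obtain
$$
D(\Omega)\ll\mu(\Omega^+\setminus\Omega^-)+\frac1{X^2}\sum_\pm\sum_{k\ne0}\frac{|\widehat{\mathbf 1}_{\Omega^\pm}(k)|\,|A(m,n;X)|}{1+\eta|k|}.\tag{4.1}
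$$

### 4.2. Proof of Theorem 1.4

Take $\eta=1/X$, and obtain $\Omega^\pm$ by moving each side of $B$ outwards or inwards by $\eta$. The inner box may be empty. Then $\mu(\Omega^+\setminus\Omega^-)\ll1/X$, and $\mu(\Omega^\pm)\ll v$ with $v=\mu(B)+1/X$.

On the dyadic block $M\le1+|m|<2M$, $N\le1+|n|<2N$ we have
$$
\widehat{\mathbf 1}_{\Omega^\pm}(k)\ll\min\{v,(MN)^{-1}\}\le v^{1/3}(MN)^{-2/3}.
$$
By (3.1), the sum of $|A(m,n;X)|$ over the non-zero vectors of this block is $\preccurlyeq MNX+(MN)^{2/3}X^{7/6}$. So the block contributes
$$
\preccurlyeq\frac{X+v^{1/3}X^{7/6}}{1+(M+N)/X}
$$
to the sum over $k$ in (4.1). Summing over powers of two $M$ and $N$ gives $D(B)\preccurlyeq X^{-1}+v^{1/3}X^{-5/6}$, which implies the claim. ∎

### 4.3. Proof of Theorem 1.5

After increasing $R$ if necessary, we may assume that $R\ge X^{-1/2}$. Put
$$
\eta=R^{-1/3}X^{-2/3},\qquad\Omega^+=\Omega+\eta\mathrm B,\qquad\Omega^-=\{u:\ u+\eta\mathrm B\subseteq\Omega\}.
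$$
Then $\eta\le X^{-1/2}\le R$, and both sets are convex, of diameter at most $3R$. Their difference lies within distance $\eta$ of the boundary of $\Omega$, a curve of length $O(R)$. Hence $\mu(\Omega^+\setminus\Omega^-)\ll R\eta$.

We bound the Fourier coefficients in mean square by Bernstein's translation argument; compare [Zy, Chapter VI, §3]. Let $C=\Omega^\pm$, $K\ge1$ and $h=1/(4K)$. Every horizontal line meets $C$ in an interval, so $\mathbf 1_C(u+(h,0))-\mathbf 1_C(u)$ vanishes outside a set of area $O(Rh)$ and diameter $O(1)$. Parseval's identity for its periodisation gives
$$
\sum_k|e(mh)-1|^2\,|\widehat{\mathbf 1}_C(k)|^2\ll R/K .
$$
For $K\le|m|<2K$ we have $|e(mh)-1|^2\ge2$. Adding the corresponding estimate for a vertical translation, we find
$$
\sum_{K\le|k|<2K}|\widehat{\mathbf 1}_C(k)|^2\ll R/K .
$$
We combine this with (3.1) by the Cauchy–Schwarz inequality, and sum over powers of two $K$. Then (4.1) becomes
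$$
\begin{aligned}
D(\Omega)&\ll R\eta+\frac1{X^2}\sum_K\left(\frac RK\right)^{1/2}\frac{KX+K^{1/3}X^{7/6}}{1+\eta K}\,(KX)^\varepsilon\\
&\ll\left(R\eta+R^{1/2}\eta^{-1/2}X^{-1}+R^{1/2}X^{-5/6}\right)X^{2\varepsilon}.
\end{aligned}
$$
The first two terms in the bracket equal $R^{2/3}X^{-2/3}$. The third is no larger, because $R\ge1/X$. ∎

## References

[BRS] V. Blomer, M. S. Risager and I. E. Shparlinski, *Triple sums of Kloosterman sums and the discrepancy of modular inverses*, arXiv:2411.17823.

[DI] J.-M. Deshouillers and H. Iwaniec, *Kloosterman sums and Fourier coefficients of cusp forms*, Invent. Math. **70** (1982), 219–288.

[GS] D. Goldfeld and P. Sarnak, *Sums of Kloosterman sums*, Invent. Math. **71** (1983), 243–250.

[GM] L. Grimmelt and J. Merikoski, *Weighted averages of $\mathrm{SL}_2(\mathbb R)$ automorphic kernel, Part I: non-oscillatory functions*, arXiv:2505.00489.

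[Iw] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[Ju] M. Jutila, *On spectral large sieve inequalities*, Funct. Approx. Comment. Math. **28** (2000), 7–18.

[Ki] E. M. Kıral, *Opposite-sign Kloosterman sum zeta function*, Mathematika **62** (2016), 406–429.

[Ku] N. V. Kuznetsov, *Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums*, Math. USSR-Sb. **39** (1981), 299–342.

[Ma] R. Matthes, *An elementary proof of a formula of Kuznecov for Kloosterman sums*, Results Math. **18** (1990), 120–124.

[ST] P. Sarnak and J. Tsimerman, *On Linnik and Selberg's conjecture about sums of Kloosterman sums*, Progr. Math. **270**, Birkhäuser, 2009, 619–635.

[Se] A. Selberg, *On the estimation of Fourier coefficients of modular forms*, Proc. Sympos. Pure Math. **8**, Amer. Math. Soc., 1965, 1–15.

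[Vi] A. I. Vinogradov, *The Linnik conjecture. II*, J. Math. Sci. (N.Y.) **121** (2004), 2311–2318.

[Zy] A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge Univ. Press, 1959.
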